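\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathrm{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cSet}{\mathsf{cSet}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\adj}{\mathsf{adj}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\node}[2]{\langle #1\mid #2\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

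\title{A constructive cubical model of univalence\\ with paths as identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Our aim is to add univalent universes to Awodey's interpretation of identity types as cubical path objects \cite{A}, using neither excluded middle nor choice. In constructive set theory CZF, with inaccessible sets $V_0\in V_1\in\cdots$, we prove:

\begin{theorem*}
Cartesian cubical sets carry an algebraic weak factorization system $(\LL,\RR)$ with the following properties.
\begin{enumerate}
\item For every $\RR$-map $A\to X$, the relative path object
\[
A\to A^\I\to A\times_X A
\]
is an $(\LL,\RR)$-factorization. The $\RR$-maps are closed under dependent products along $\RR$-maps.
\item There is a model of Martin-L\"of type theory in which types are $\RR$-maps, $\Id_A=A^\I$ with the strict computation rule, and there are two univalent universes, the first an element and a subuniverse of the second.
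\item If the set of truth values belongs to $V_0$, as it does in intuitionistic set theory IZF, there is such a model with an infinite cumulative hierarchy $U_0:U_1:U_2:\cdots$ of univalent universes.
\end{enumerate}
\end{theorem*}

\noindent
In both models $\Sigma$, $\Pi$ and $\N$ are those of the presheaf category. The universes are closed under the type formers and contain the constant cubical set on each member of $V_0$. Filling is \emph{regular}: degenerate boxes have degenerate fillers, in the universes as in all other types. Part (1) is a variation on known results; the new assertions are (2) and (3). We do not obtain the infinite hierarchy in CZF alone, and Proposition~\ref{prop:limit} shows why our construction does not give it. Higher inductive types are not treated.

We first recall the obstacle to such a model and set up the fibrations. We then introduce two tools, a universe of sets and an algebraic operation on paths, and combine them to build the univalent universes.

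\section{Paths as identity types}

\subsection{The problem of the universe}

To interpret $\Id_A$ as $A^\I$, the constant path map must lift against every type. Awodey \cite{A} achieves this by requiring box filling to be \emph{normal}, or regular. Gambino and Larrea \cite{GL} add $\Pi$-types, for an interval with connections, and Awodey and Hua \cite{AH} isolate axioms sufficient for the identity rules. None of these gives a constructive univalent universe. The constructive models of univalence \cite{BCH,CCHM,ABC}, on the other hand, are not normal. Their path types satisfy the computation rule only up to a path, and a separate identity type, due to Swan, is used instead. An early version of cubical type theory did impose regularity, but Licata found a gap in the construction of its universe (see the introduction of \cite{Swan}). The groupoid model \cite{HSg} has paths as identities and a univalent universe of sets, but no univalent universe containing that one.

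Classically, one can take all monomorphisms as cofibrations (cf.\ \cite{A2}). Swan \cite{Swan} showed that the usual tools do not permit this constructively. In his setting fibrations are defined by a class of cofibrations alone. If path types are identity types, then all monomorphisms are cofibrations, and there is a Brouwerian counterexample to having a univalent universe based on the standard Hofmann--Streicher universe. He also excludes such models, with propositional truncation, in presheaf assemblies over Kleene's algebras.

The difficulty is that a composite of types along a degenerate box must be \emph{equal} to the original type, while degeneracy is undecidable. This imposes two requirements.
\begin{enumerate}
\item The underlying families must be equal. This calls for \emph{realignment} along undecidable subobjects. Realignment is known classically for all monomorphisms \cite{GSS}, and constructively for levelwise decidable ones \cite{OP}. We obtain it by replacing the standard universe of sets with a quotient, to which Swan's results do not apply.
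\item The filling structures must be equal. Thus the structure on the composite is prescribed under one undecidable condition, and normality prescribes it under another. We reconcile the two by means of Mal'cev operations.
\end{enumerate}

\subsection{Foundations}

An inaccessible set $V$ is a transitive model of CZF that is \emph{regular}: if $a\in V$ and a relation $R\subseteq a\times V$ is total on $a$, then there is $b\in V$ such that each member of $a$ is related to a member of $b$, and conversely \cite{AR}. In particular $V$ contains $\N$ and the image of every function from one of its members to $V$. It is closed under sums, products and quotients.

A proposition $p$ is \emph{$n$-small} if its truth value $\{0\mid p\}$ belongs to $V_n$. Such propositions include equations between members of $V_n$. They are closed under the connectives and under quantification over members of $V_n$. The extra hypothesis in part (3) of the theorem is
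\begin{equation}\tag{P}\label{P}
\text{the subsets of $\{0\}$ form a set, which belongs to $V_0$.}
\end{equation}
It holds for the usual inaccessible sets of IZF, which are closed under power sets. We assume it only where this is stated.

\section{Normal fibrations}

\subsection{Box filling}

Let $\cSet$ be the category of presheaves on the free finite product category with an object $\I$ and two points $0,1$ of $\I$. The path object $X^\I$ is $X$ shifted by one dimension \cite{A}. Hence $(-)^\I$ preserves colimits, and all paths in a constant presheaf are constant. A \emph{family} over $\Gamma$ is a presheaf on its category of elements. We reason in the extensional internal language of $\cSet$, so our constructions commute with substitution. The constant function on $\I$ with value $x$ is written $\bar x$.

Fix an object $\Phi$ of \emph{cofibrant} propositions. There are two choices:
\begin{itemize}
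\item $\Phi_\fin$, generated from the equations $i=j$ in $\I$ by finite conjunctions and disjunctions;
\item assuming \eqref{P}, the whole subobject classifier $\Omega$.
\end{itemize}
Both have their sets of cubes in $V_0$, and both are closed under $\forall i:\I$. For $\Phi_\fin$, note that $\forall i.\varphi$ is evaluated by giving $i$ a fresh coordinate. So this quantifier commutes with $\wedge$ and $\vee$, and takes an equation to an equation, to $\top$ or to $\bot$.

A \emph{partial element} of a type $S$ is a map $u:\varphi\to S$ with $\varphi:\Phi$. We write $[\varphi\mapsto u,\psi\mapsto v]$ for the union of compatible partial elements, and $\emptyset$ for the empty one. The type $S$ is \emph{flabby} if it is equipped with an operation $\ext$ extending each partial element to an element.

\begin{definition}[cf.\ \cite{ABC,A}]
Let $A$ be a family over $\Gamma$. For a line $\gamma:\I\to\Gamma$, a point $r:\I$ and $a:A(\gamma r)$, the type of \emph{lifts} is
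\[
F_A(\gamma,r,a)=\{s:\textstyle\prod_{i:\I}A(\gamma i)\mid s(r)=a\}.
\]
A \emph{Kan structure} on $A$ makes all these types flabby. We write $\fil_A(\gamma,r,a;u)$ for the extension of $u$. The structure is \emph{normal} if
\[
\fil_A(\bar x,r,a;[\varphi\mapsto\bar a])=\bar a
\]
for all $x,r,a,\varphi$. A family with a normal Kan structure is a \emph{normal fibration}, or a \emph{normal complex} if $\Gamma=1$.
\end{definition}

Taking $r=0,1$ and $\varphi$ the boundary of a cube shows that these are also normal Kan fibrations in the sense of \cite{A}. We call $\fil_A(\gamma,r,a;\emptyset)(i)$ the \emph{transport} of $a$ from $r$ to $i$. Along a constant line it is $a$. For $a,b:A(x)$ put
\[
P(a)=F_A(\bar x,0,a),\qquad \Path(a,b)=\{p:P(a)\mid p(1)=b\}.
\]

\begin{proposition}\label{prop:closure}
Normal fibrations are closed under $\Sigma$, $\Pi$, $\Path$ and retracts. Constant presheaves are normal complexes.
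\end{proposition}

\begin{proof}
The formulas are the usual ones \cite{ABC}. Let $u$ be a partial lift on $\varphi$, over $\gamma$. For $\sum_AB$, fill the first component to get a lift $s$, and then fill the second over the line $(\gamma,s)$. For $f$ in $\prod_AB$ and $a:A(\gamma i)$, let $\tilde a=\fil_A(\gamma,i,a;\emptyset)$. The value of the filler at $i$ and $a$ is
\[
\fil_B\big((\gamma,\tilde a),r,f(\tilde a r);[\varphi\mapsto\lambda k.\,u(k)(\tilde ak)]\big)(i).
\]
For $p$ in $\Path$, over a line $(\gamma,a_0,a_1)$, the value at $i$ and $j$ is
\[
\fil_A\big(\gamma,r,p(j);[\varphi\mapsto\lambda k.\,u(k)(j),\ j=0\mapsto a_0,\ j=1\mapsto a_1]\big)(i).
\]
For a retract, include the data, fill, and retract. In each case, when the line and $u$ are constant, every filling problem that occurs is degenerate. So the result is constant. In a constant presheaf every type of lifts is a singleton.
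\end{proof}

\begin{lemma}\label{lem:contr}
A flabby type is contractible. A contractible fibre of a normal fibration is flabby.
\end{lemma}

\begin{proof}
In a flabby type take the centre $c=\ext(\emptyset)$ and the paths
\[
p_y(j)=\ext[j=0\mapsto c,\ j=1\mapsto y].
\]
Conversely, given a centre $c$ and paths $p_y$ in $A(x)$, extend $u:\varphi\to A(x)$ by $\fil_A(\bar x,0,c;[\varphi\mapsto p_u])(1)$.
\end{proof}

\subsection{Identity types and the factorization system}

\begin{proposition}[cf.\ \cite{A,AH}]\label{prop:J}
Path types of normal fibrations satisfy the rules for identity types, including the strict computation rule.
\end{proposition}

\begin{proof}
For $p:P(a)$ define a path in $P(a)$ from $\bar a$ to $p$ by
\begin{equation}\label{eq:kappa}
\kappa(p)(j)=\fil_A(\bar x,0,a;[j=0\mapsto\bar a,\ j=1\mapsto p]).
\end{equation}
By normality $\kappa(\bar a)$ is constant. Given a normal fibration $C(x,a,p)$ and $d(x,a):C(x,a,\bar a)$, let $\mathsf J(x,a,p)$ be the transport of $d(x,a)$ along $\kappa(p)$. For $p=\bar a$ this is $d(x,a)$.
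\end{proof}

Function extensionality also holds, since a path in a product is a family of paths. We may therefore use the elementary theory of equivalences \cite[Ch.~4]{HoTT} for normal fibrations.

\begin{theorem}\label{thm:awfs}
There is an algebraic weak factorization system on $\cSet$ whose $\RR$-algebras are the normal fibrations for $\Phi_\fin$. It satisfies part (1) of the main theorem.
\end{theorem}

\begin{proof}
For $\varphi:\I^k\to\Phi_\fin$ and $r:\I^k\to\I$, consider the box
\[
\{(x,i)\mid\varphi(x)\vee i=r(x)\}\rightarrowtail\I^k\times\I.
\]
Let $\mathcal J$ be the category freely generated by these boxes and the identity maps of the cubes $\I^k$, with two kinds of squares between them. The first are the pullback squares between boxes induced by maps $\I^l\to\I^k$. The second go from a box to the identity of $\I^k$ by projection. By Yoneda, a choice of fillers against $\mathcal J$ that is natural in the first kind of square is a Kan structure. Naturality in the second kind is normality.

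Garner's small object argument \cite{Garner} gives an algebraic weak factorization system whose $\RR$-algebras are the maps with such natural fillers. A box is a finite union of subobjects which, together with their intersections, are empty or representable. So all the domains and codomains in $\mathcal J$ are finitely presentable. As in \cite{A}, the construction therefore stops at stage $\omega$, and it uses only sums and quotients and no choice.

The $\RR$-maps are the retracts of $\RR$-algebras. By Proposition~\ref{prop:closure} they are the maps admitting a normal Kan structure, they are closed under dependent products, and they include $A^\I\to A\times_XA$ if they include $A\to X$. By Proposition~\ref{prop:J} the map $A\to A^\I$ lifts against its own $\RR$-factor, so it is an $\LL$-map.
\end{proof}

\section{Realignment}

\subsection{A universe of sets}

We need a set $W$ of ``elements'' with a constructor which returns a prescribed value if one is supplied, and otherwise remembers its argument. It is a $W$-type with reductions in the sense of Swan \cite{SwanW}, and we build it from trees modulo a partial equivalence relation, as he does. We give the construction because we need to know exactly which elements become equal.

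\begin{lemma}\label{lem:W}
There is a set $W$, with subsets $W_0\subseteq W_1\subseteq\cdots$ and sets $\cS_0\subseteq\cS_1\subseteq\cdots$ of subsets, having the following properties.
\begin{enumerate}
\item The members of $\cS_n$ are the images of the maps $a\to W_n$ with $a\in V_n$. Each is in bijection with a member of $V_n$. A union of members of $\cS_n$, indexed by a member of $\cS_n$, is in $\cS_n$.
\item Equality in $W_n$, equality in $\cS_n$, and membership between them are $n$-small.
\item For $A,B\in\cS_n$, where $A$ has at most one element, there is an element $\node AB\in W_n$, independent of $n$, such that
\begin{gather}
w\in A\ \Longrightarrow\ \node AB=w,\label{eq:red}\\
\node AB=\node{A'}{B'}\ \Longrightarrow\ \text{$A\cup A'$ is inhabited, or $B=B'$.}\label{eq:inj}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $x$ and $\epsilon=0,1$, put $x^\epsilon=\{y\mid(\epsilon,y)\in x\}$. The members of $x^0\cup x^1$ are the \emph{predecessors} of $x$. They lie in its transitive closure, so we may use recursion and induction on predecessors. By double recursion, let $x\sim y$ mean that one of the following holds:
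\begin{enumerate}
\item[(i)] $x'\sim y$ for some $x'\in x^0$;
\item[(ii)] $x\sim y'$ for some $y'\in y^0$;
\item[(iii)] $x^0\approx y^0$ and $x^1\approx y^1$.
\end{enumerate}
Here $P\approx Q$ means that each member of $P$ is related to a member of $Q$, and conversely. Call $x$ \emph{coherent} if its predecessors are coherent and any two members of $x^0$ are related. By induction, $\sim$ is reflexive and symmetric, and both $\sim$ and coherence are $n$-small on $V_n$.

We claim that $\sim$ is transitive on coherent sets. Suppose $x\sim y\sim z$. Use induction on $y$, for all $x,z$, and within it induction on $x$ and $z$. If $x\sim y$ by (i), then $x'\sim z$ by the inner induction, so $x\sim z$. The case where $y\sim z$ by (ii) is symmetric. Four cases remain, according to the clauses giving $x\sim y$ and $y\sim z$.
\begin{itemize}
\item (ii), (i): we have $x\sim y'\sim y''\sim z$ with $y',y''\in y^0$, by coherence. Apply the outer induction twice.
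\item (ii), (iii): we have $x\sim y'\sim z'$ with $y'\in y^0$ and $z'\in z^0$. Hence $x\sim z'$, and $x\sim z$ by (ii).
\item (iii), (i): this is symmetric to the previous case.
\item (iii), (iii): the outer induction gives $x^\epsilon\approx z^\epsilon$ for both $\epsilon$.
\end{itemize}

Let $W$ be the set of equivalence classes of coherent members of $\bigcup_nV_n$, and $W_n$ the set of classes that meet $V_n$. For a set $P\in V_n$ of coherent sets, let $[P]$ be the set of classes of its members. Let $\cS_n$ consist of these $[P]$. Since $[P]=[Q]$ means $P\approx Q$, we have (2). Also $[P]$ is in bijection with the quotient $P/{\sim}$, which is in $V_n$. Given $f:a\to W_n$, regularity applied to the relation $y\in f(x)\cap V_n$ gives $P\in V_n$ with $[P]$ the image of $f$. For an indexed union, use regularity in the same way to collect sets representing its terms, and take their union. This proves (1).

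Finally, for $A=[P]$ and $B=[Q]$ let $\node AB$ be the class of
\[
(\{0\}\times P)\cup(\{1\}\times Q).
\]
This set is coherent because $A$ has at most one element. Its class is independent of $P$ and $Q$ by (iii). Clause (i) gives \eqref{eq:red}, and inspection of the three clauses gives \eqref{eq:inj}.
\end{proof}

An \emph{$n$-code} for a set $X$ is an injection $X\to W_n$ with image in $\cS_n$.

\begin{lemma}\label{lem:codes}
Members of $V_n$ have canonical $n$-codes. So do subsets of $n$-coded sets defined by $n$-small predicates, and sums and products of families of $n$-coded sets over an $n$-coded set. These codes do not change when $n$ is increased. The set $\cS_n$ has a canonical $(n+1)$-code.
\end{lemma}

\begin{proof}
By \eqref{eq:inj}, the map $B\mapsto\code B=\node\emptyset B$ is an injection $\cS_n\to W_n$. It is an $(n+1)$-code, because $\cS_n$ is an image of a member of $V_{n+1}$. The recursion $\check x=\code{\{\check y\mid y\in x\}}$ defines a map $V_n\to W_n$, injective by set induction, and its restrictions code the members of $V_n$. For subsets, restrict the given code.

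For sums and products, we may suppose that the index set $A$ and the sets $B_a$ belong to $\cS_n$. Using $\code{-}$ to form sets, encode pairs by Kuratowski's formula and functions by their graphs. This gives injections into $W_n$. The union $C$ of the $B_a$ is in $\cS_n$, and the sum and product are subsets of $A\times C$ and $C^A$ defined by $n$-small conditions. So they are in bijection with members of $V_n$, and their images lie in $\cS_n$.
\end{proof}

\subsection{Families}

An \emph{$n$-family} over $\Gamma$ is a family with values in $\cS_n$. The values of $\Sigma$, $\Pi$ and $\Path$ are computed from those of the given families, and from the hom-sets of the cube category, by sums, products and equations. Replacing each value by the image of its code, we regard these as operations on $n$-families. They commute strictly with substitution and do not depend on $n$.

\begin{proposition}[Realignment]\label{prop:realign}
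Let $B$ be an $n$-family over $\Gamma$, and let $\Delta\subseteq\Gamma$ be a subobject such that $x\in\Delta$ is $n$-small for every cube $x$ of $\Gamma$. Suppose given an $n$-family $A$ over $\Delta$ and an isomorphism $e:B|_\Delta\cong A$. Then there are an $n$-family $A'$ over $\Gamma$ and an isomorphism $e':B\cong A'$ whose restrictions to $\Delta$ are equal to $A$ and $e$.
\end{proposition}

\begin{proof}
For a cube $x$ and $b\in B(x)$, set
\[
e'_x(b)=\big\langle\,\{e_x(b)\mid x\in\Delta\}\ \big|\ \{b\}\,\big\rangle .
\]
The first argument is the image of the truth value of $x\in\Delta$, so it lies in $\cS_n$. If $x\in\Delta$, then $e'_x=e_x$ by \eqref{eq:red}. Suppose $e'_x(b)=e'_x(b')$. By \eqref{eq:inj}, either $b=b'$, or $x\in\Delta$, in which case $b=b'$ because $e_x$ is injective. Thus $e'_x$ is a bijection onto its image $A'(x)\in\cS_n$. Transfer the restriction maps of $B$ along these bijections. Over $\Delta$ this recovers the restriction maps of $A$, since $e$ is natural.
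\end{proof}

Under \eqref{P} the proposition applies to every subobject. Its proof works equally well for presheaves on any category in $V_0$.

\section{Mal'cev operations}

A \emph{Mal'cev operation} on a type $S$ is a map $m:S^3\to S$ with
\[
m(x,x,z)=z,\qquad m(x,z,z)=x.
\]
Such operations are a familiar source of Kan fillers (see \cite{BG} for a constructive account). Here we use them to correct fillers that we already have.

\begin{definition}
A type $S$ is \emph{locally Mal'cev} if it is equipped with a Mal'cev operation on each type $P(a)$ of paths starting at $a:S$. A \emph{Mal'cev fibration} is a normal fibration whose fibres are locally Mal'cev.
\end{definition}

No compatibility between the two structures is required. A Mal'cev operation on $S$ itself, applied pointwise to paths, makes $S$ locally Mal'cev.

\begin{lemma}\label{lem:adj}
Let $S$ be flabby and locally Mal'cev. Then $S$ has:
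\begin{enumerate}
\item a Mal'cev operation;
\item for $u:\varphi\to S$ and $s:S$, an extension $\adj(u,s)$ of $u$ which equals $s$ whenever $s$ already extends $u$;
\item for $x,y:S$, a path $h(x,y)$ from $x$ to $y$, with $h(x,x)=\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the paths $p_x:P(c)$ of Lemma~\ref{lem:contr}, put
\begin{align*}
m(x,y,z)&=m(p_x,p_y,p_z)(1),\\
\adj(u,s)&=m(\ext(u),\ \ext[\varphi\mapsto s],\ s),\\
h(x,y)(j)&=\adj([j=0\mapsto x,\ j=1\mapsto y],\ x).
\end{align*}
In the second line, the last two arguments agree if $\varphi$ holds, and the first two agree if $s$ extends $u$.
\end{proof}

\begin{lemma}\label{lem:malclosure}
Locally Mal'cev types are closed under arbitrary products. If $A$ is a Mal'cev fibration, its types of lifts are locally Mal'cev. Mal'cev fibrations are closed under $\Sigma$, $\Pi$ and $\Path$, and include the constant presheaves.
\end{lemma}

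\begin{proof}
For products, use $P(f)\cong\prod_xP(fx)$. In a constant presheaf $P(a)$ is a singleton. Next let $S$ be locally Mal'cev, $q$ any proposition, and $a_0:q\to S$. In the subtype $\{a:S\mid q\Rightarrow a=a_0\}$, the paths from $a$ are those $p:P(a)$ with $q\Rightarrow p=\bar a$. These are closed under $m$, since $m(\bar a,\bar a,\bar a)=\bar a$. Types of lifts and path types are products over $\I$ of subtypes of this form.

It remains to treat $\sum_AB$. Here
\[
P(a,b)=\textstyle\sum_{p:P(a)}Q(p),\qquad Q(p)=F_B(p,0,b).
\]
Lemma~\ref{lem:adj} applies to $P(a)$ and to each $Q(p)$. Define $\tau_{p,p'}:Q(p)\to Q(p')$ by
\[
\tau_{p,p'}(q)(i)=\fil_B\big(\lambda j.\,h(p,p')(j)(i),\ 0,\ q(i);\ [i=0\mapsto\bar b]\big)(1).
\]
By normality $\tau_{p,p}$ is the identity. To three pairs $(p_k,q_k)$ assign
\[
\big(p,\ m(\tau_{p_1,p}\,q_1,\ \tau_{p_2,p}\,q_2,\ \tau_{p_3,p}\,q_3)\big),\qquad p=m(p_1,p_2,p_3).
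\]
If the first two pairs are equal, this is $(p_3,\tau_{p_3,p_3}q_3)=(p_3,q_3)$. The other identity is symmetric.
\end{proof}

\section{The universe}

\subsection{Classification}

Let $U_n$ be the cubical set whose $k$-cubes are the $n$-families over $\I^k$ equipped with the structure of a Mal'cev fibration. Restriction is by substitution. This is the construction of \cite{HS,LOPS}, with $\cS_n$ in place of a Grothendieck universe.

\begin{lemma}\label{lem:class}
Maps $\Gamma\to U_n$ correspond bijectively, and naturally in $\Gamma$, to $n$-families over $\Gamma$ with the structure of a Mal'cev fibration. Equality of cubes of $U_n$ is $n$-small, and the sets of cubes have canonical $(n+1)$-codes.
\end{lemma}

\begin{proof}
An $n$-family over $\Gamma$ is the same as a compatible choice of $n$-families over the cubes $\I^k\to\Gamma$. A Kan structure is a section of a family over $\Gamma^\I$ whose formation commutes with substitution in $\Gamma$. Since $\Gamma^\I$ is the colimit of the $(\I^k)^\I$, such a section is likewise a compatible choice of sections for the cubes of $\Gamma$. The Mal'cev operations form a section over $\Gamma$ itself, and normality is an equation over $\Gamma$, so these too are determined on cubes. This gives the bijection.

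Equality of two $n$-families over $\I^k$ is $n$-small by Lemma~\ref{lem:W}. By Lemma~\ref{lem:codes}, the set of such families is $(n+1)$-coded, and the set of structures on any one of them is $n$-coded. The remaining claims follow.
\end{proof}

Thus $U_n$ carries a generic Mal'cev fibration, and we write $A$ also for its fibre over $A:U_n$. By Lemma~\ref{lem:malclosure}, $U_n$ is strictly closed under $\Sigma$, $\Pi$ and $\Path$, and contains the constant presheaves on members of $V_n$. The inclusions $U_n\subseteq U_{n+1}$ preserve all of this.

\subsection{Glueing}

Fix $n$ and write $U=U_n$. For $T,A:U$ and $e:T\to A$, put
\begin{gather*}
Z_e(a)=\textstyle\sum_{t:T}\Path(a,et),\qquad
\isEquiv(e)=\prod_{a:A}\isContr(Z_e(a)),\\
\Eq(A)=\textstyle\sum_{T:U}\sum_{e:T\to A}\isEquiv(e).
\end{gather*}
When $e$ is the identity, $Z_e(a)\cong P(a)$ is contracted by \eqref{eq:kappa}, with centre $(a,\bar a)$. This specifies an element $1_A:\Eq(A)$.

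Let $\Theta$ be the object of triples $\theta=(A,\varphi,w)$ with $w:\varphi\to\Eq(A)$. Where $\varphi$ holds, write $w=(T,e,\pi)$, and let $c(a):Z_e(a)$ be the centre given by $\pi$. Consider the subobjects
\[
\Theta_1=\{\theta\mid\varphi\},\qquad\Theta_2=\{\theta\mid\varphi\Rightarrow w=1_A\},
\]
and the glue family of \cite{CCHM},
\[
G(\theta)=\{(a,t)\mid a:A,\ \ t:\varphi\to T,\ \ \varphi\Rightarrow et=a\}.
\]
The projections give isomorphisms $G\cong T$ over $\Theta_1$ and $G\cong A$ over $\Theta_2$, which agree on the intersection. The usual construction makes the Kan structure of $G$ agree with that of $T$ over $\Theta_1$. We need agreement over $\Theta_2$ as well, although $\Theta_2$ need not be cofibrant.

\begin{proposition}\label{prop:glue}
The family $G$ has a structure of Mal'cev fibration that restricts to the structure of $T$ over $\Theta_1$ and to that of $A$ over $\Theta_2$.
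\end{proposition}

\begin{proof}
For a line in $\Theta$, or in an object over $\Theta$, let $\delta$ be the cofibrant proposition that $\varphi$ holds along the whole line.

\smallskip\noindent\emph{Step 1: an auxiliary fibration.}
Let $H(\theta,a)=\prod_\varphi Z_e(a)$. The centres $c$ form a section of $H$. Over $\Theta_1$, the family $Z$ is a Mal'cev fibration with contractible fibres. Hence the fibres of $H$ are products of flabby, locally Mal'cev types. So they are flabby and, by Lemma~\ref{lem:adj}, have Mal'cev operations.

Given a line $\xi$ in the base of $H$, an element $z:H(\xi r)$ and a partial lift $u$ on $\psi$, define
\[
y(z,u)(i)=\ext\big[\delta\mapsto\fil_Z(\xi,r,z;u)(i),\ \ \psi\mapsto u(i),\ \ i=r\mapsto z\big].
\]
This is a Kan structure. Suppose that $\xi$ is constant and $u=\bar z$ on $\psi$. To prove $y(z,u)(i)=z$ in a product over $\varphi$, we may assume $\varphi$. Then $\delta$ holds, and the equation follows from normality of $Z$. So $y$ is normal.

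\smallskip\noindent\emph{Step 2: preserving the centres.}
Write $c_\xi$ for the lift of $\xi$ given by the section $c$, and put
\[
\fil_H(\xi,r,z;u)(i)=m\Big(y(z,u)(i),\ \ y\big(c_\xi(r),[\psi\mapsto c_\xi]\big)(i),\ \ c_\xi(i)\Big).
\]
The last two arguments agree if $i=r$, if $\psi$ holds, or if $\xi$ is constant. So this is again a normal Kan structure. If $z=c_\xi(r)$ and $u=c_\xi$ on $\psi$, the first two arguments agree, and the filler is $c_\xi$.

\smallskip\noindent\emph{Step 3: agreement over $\Theta_2$.}
Define $\iota:G\to\sum_AH$ and $\rho:\sum_AH\to G$ by
\[
\iota(a,t)=(a,(t,\bar a)),\qquad
\rho(a,(t,p))=\big(\fil_A(\bar\theta,0,a;[\varphi\mapsto p])(1),\ t\big).
\]
Normality of $A$ gives $\rho\iota=1$. By Proposition~\ref{prop:closure}, $G$ inherits a normal Kan structure $\fil'$.

Over $\Theta_2$, identifying $G$ with $A$, we have $\iota(a)=(a,c(a))$. Take a filling problem over a line in $\Theta_2$, and let $s$ be its filler in $A$. By Step 2, the filler of its image in $\sum_AH$ is $(s,c\circ s)=\iota\circ s$. Applying $\rho$ gives $s$. Thus $\fil'=\fil_A$ over $\Theta_2$.

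\smallskip\noindent\emph{Step 4: the Mal'cev operations.}
A path in $G(\theta)$ from $(a,t)$ is a pair $(p,q)$, with $p:P(a)$ and $q:\varphi\to P(t)$, such that $p=e\circ q$ on $\varphi$. Given three such pairs, let $s=m(p_1,p_2,p_3)$, and let $q=m(q_1,q_2,q_3)$ on $\varphi$. Assign to them the pair
\[
\big(\adj([\varphi\mapsto e\circ q],\,s),\ q\big),
\]
where $\adj$ is taken in $P(a)$. If the first two pairs are equal, then $q=q_3$, and $s=p_3$ extends $e\circ q$. So the result is $(p_3,q_3)$. The other identity is symmetric. Over $\Theta_1$ this is the operation of $T$. Over $\Theta_2$, where $\varphi$ holds, $T$ and $A$ have the same structure and $q_k=p_k$. So $s$ extends $e\circ q$, and we obtain the operation of $A$.

\smallskip\noindent\emph{Step 5: agreement over $\Theta_1$.}
By Steps 3 and 4, $G$ is a Mal'cev fibration, so Lemma~\ref{lem:adj} applies to its types of lifts. For a line $\gamma$ in $\Theta$, an element $g:G(\gamma r)$ and a partial lift $u$ on $\psi$, put
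\[
\fil_G(\gamma,r,g;u)=\adj\big([\delta\mapsto\fil_T(\gamma,r,g;u)],\ \fil'(\gamma,r,g;u)\big).
\]
For a line in $\Theta_1$ this is $\fil_T$. In each of the following cases $\fil'$ agrees with $\fil_T$ on $\delta$, and hence $\fil_G=\fil'$:
\begin{itemize}
\item $\psi$ holds, since both fillers are $u$;
\item $\gamma$ and $u$ are constant, since both are $\bar g$;
\item $\gamma$ lies in $\Theta_2$, since both are $\fil_A$.
\end{itemize}
So $\fil_G$ is a normal Kan structure with the two required restrictions.
\end{proof}

\begin{proposition}\label{prop:Gl}
There is a map $\Gl:\Theta\to U$ equal to $T$ on $\Theta_1$ and to $A$ on $\Theta_2$. Moreover, $\Eq(A)$ is flabby for $A:U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:codes} we may regard $G$ as an $n$-family. By Lemma~\ref{lem:class}, membership in $\Theta_1\cup\Theta_2$ is $n$-small. The families $T$ and $A$ together define an $n$-family over this union, isomorphic to the restriction of $G$. Realign $G$ by Proposition~\ref{prop:realign}, and transfer to it the structure of Proposition~\ref{prop:glue}. The result is classified by a map $\Gl$, which has the stated restrictions because the classification is bijective.

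The first projection $f:\Gl(\theta)\to A$ equals $e$ on $\Theta_1$. It has a homotopy inverse $\sigma(a)=\rho(a,c(a))$. Indeed, the filler defining $\rho$ is a path from $a$ to $f\sigma(a)$. In the other direction, contractibility of $H(\theta,a)$ gives a path from $\sigma f(a,t)=\rho(a,c(a))$ to $\rho\iota(a,t)=(a,t)$. So $\isEquiv(f)$ is inhabited, hence contractible \cite[Ch.~4]{HoTT}, hence flabby by Lemma~\ref{lem:contr}. Extend the partial element $\pi$ to $\pi':\isEquiv(f)$. Then $(\Gl(\theta),f,\pi')$ extends $w$.
\end{proof}

\subsection{Univalence and normality}

\begin{theorem}\label{thm:U}
For either choice of $\Phi$, each $U_n$ is a normal complex and a univalent universe.
\end{theorem}

\begin{proof}
Let $A:U$ and $r:\I$, and on $\varphi$ let $E:\I\to U$ be a line with $E(r)=A$. On $\varphi$, let $e_j:E(j)\to A$ be transport from $j$ to $r$. Then $e_r$ is the identity. The types $\isEquiv(e)$ form a normal fibration over the object of all triples $(T,A,e)$. So we can transport the third component of $1_A$ from $r$ to $j$, along the line $k\mapsto(E(k),A,e_k)$, to obtain $\pi_j:\isEquiv(e_j)$. Put
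\begin{align*}
w_j&=[\varphi\mapsto(E(j),e_j,\pi_j),\ \ j=r\mapsto 1_A],\\
\fil_U(r,A;E)(j)&=\Gl(A,\ \varphi\vee j=r,\ w_j).
\end{align*}
By the restriction of $\Gl$ to $\Theta_1$, this is $A$ when $j=r$, and $E(j)$ when $\varphi$ holds. Suppose that $E=\bar A$ on $\varphi$. Normality makes each $e_k$ the identity. The line defining $\pi_j$ is then constant, so $w_j=1_A$ wherever it is defined. The argument of $\Gl$ therefore lies in $\Theta_2$, and the filler is $\bar A$. Thus $U$ is a normal complex.

By Proposition~\ref{prop:Gl} and Lemma~\ref{lem:contr}, $\Eq(A)$ is contractible for $A:U$. This is equivalent to the univalence axiom \cite[Theorem~5.8.2]{HoTT}.
\end{proof}

For either choice of $\Phi$ we now have a model of type theory. Contexts are cubical sets. A type is an $n$-family, for some $n$, with a normal Kan structure, and a term is a section. Propositions~\ref{prop:closure} and~\ref{prop:J} give $\Sigma$, $\Pi$ and $\Id$, and the constant presheaves give $\N$ and the finite types. All of these commute strictly with substitution. A normal Kan structure for $\Omega$ restricts to one for $\Phi_\fin$, so in both cases the types are $\RR$-maps for the system of Theorem~\ref{thm:awfs}. By Lemma~\ref{lem:class} and Theorem~\ref{thm:U}, each $U_n$ is a type and a univalent universe.

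\section{An application: Hierarchies}

It remains to make one universe an element of another. The only structure that $U_n$ still lacks, in order to belong to $U_{n+1}$, is that of being locally Mal'cev.

\subsection{With a set of truth values}

\begin{proof}[Proof of part (3) of the main theorem]
Assume \eqref{P} and take $\Phi=\Omega$. Every flabby type now has the Mal'cev operation
\[
m(x,y,z)=\ext[x=y\mapsto z,\ \ y=z\mapsto x].
\]
The types $P(A)$ for $A:U_n$ are flabby by Theorem~\ref{thm:U}, so $U_n$ is locally Mal'cev. By Lemma~\ref{lem:class} it is therefore classified by a point of $U_{n+1}$. Cumulativity is given by the inclusions $U_n\subseteq U_{n+1}$.
\end{proof}

\subsection{Without it}

Now take $\Phi=\Phi_\fin$. Call a type \emph{discrete} if all its paths are constant, and let $D\subseteq U_0$ be the subobject of discrete types.

\begin{proof}[Proof of part (2) of the main theorem]
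Discrete types include the constant presheaves, and are closed under sums, products and subtypes. Hence $D$ is closed under $\Sigma$, $\Pi$, $\Path$ and $\Gl$. The proofs of Proposition~\ref{prop:Gl} and Theorem~\ref{thm:U} therefore show that $D$ is a normal complex and a univalent universe. It is a subuniverse of $U_1$, and its sets of cubes are $1$-coded. We show that it is locally Mal'cev, and so is classified by a point of $U_1$.

In a normal fibration with discrete fibres, each type of lifts is both flabby and discrete, and thus a singleton. It follows that a family with discrete fibres has at most one structure of Mal'cev fibration. It also follows that, for a line $E$ in $D$, each evaluation $\prod_iE(i)\to E(j)$ is an isomorphism. This gives a canonical isomorphism $E(0)\cong E(j)$.

Let $\Xi$ be the object of tuples $(A,E_1,E_2,E_3,j)$, with $A:D$, paths $E_k:P(A)$ in $D$, and $j:\I$. Consider the three subobjects of $\Xi$, with maps to $D$, given by
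\[
E_1=E_2\ \mapsto\ E_3(j),\qquad E_2=E_3\ \mapsto\ E_1(j),\qquad j=0\ \mapsto\ A.
\]
Membership in each is $0$-small by Lemma~\ref{lem:class}. The three families, with their canonical isomorphisms to $A$, agree on the overlaps. Realign $A$ along the union. The resulting family is isomorphic to $A$, so it is classified by a map $\Xi\to D$. By uniqueness of the structure, this map extends the three given ones. As a function of $j$, it is a Mal'cev operation on $P(A)$.
\end{proof}

This completes the proof of the main theorem. Our last result shows that $U_n$ itself cannot constructively be put in the place of $D$.

\begin{proposition}\label{prop:limit}
Let $\Phi=\Phi_\fin$. If some $U_n$ is locally Mal'cev, then $\neg p\vee\neg\neg p$ holds for every $n$-small proposition $p$.
\end{proposition}

\begin{proof}
Let $X$ be the cubical set whose $k$-cubes are the functions $\{0,1\}^k\to\mathbb Z/2$. It has the Mal'cev operation $x+y+z$. It is flabby, because the vertices at which a member of $\Phi_\fin$ holds form a decidable set, and we can extend by zero. Both structures pass to the exponential $X^p$. The formula
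\[
\fil(r,a;u)(i)=\adj([\varphi\mapsto u(i),\ i=r\mapsto a],\ a)
\]
makes $X^p$ a normal complex. It is contractible, so we obtain a point $w_p$ of $\Eq(1)$ that depends only on the truth value of $p$.

If $U_n$ is locally Mal'cev, then so is the flabby type $\Eq(1)$, by Lemma~\ref{lem:malclosure}. Transport along the paths $h(w_\top,w_p)$ and $h(w_p,w_\top)$ of Lemma~\ref{lem:adj} gives a composite
\[
f:X\cong X^\top\to X^p\to X^\top\cong X.
\]
If $p$ holds, both paths are constant and $f$ is the identity. If $\neg p$ holds, $X^p$ is terminal and $f$ is constant. We can decide whether $f$ identifies the two vertices of $X$. If it does then $\neg p$, and if it does not then $\neg\neg p$.
\end{proof}

An infinite hierarchy without \eqref{P} would thus need a different structure on small types, one strong enough for Proposition~\ref{prop:glue} and possessed by the universe itself. We leave its existence open.

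\end{document}
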